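\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\F}{\mathcal F}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Int}{int}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title{The Stroock--Varadhan theorem and the penalization method for SDEs with an arbitrary maximal monotone drift}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove uniqueness in law for the multivalued stochastic differential equation $dX+A(X)dt\ni b\,dt+\sigma\,dW$, where $A$ is any maximal monotone operator on $\R^d$ whose domain has interior points, $b$ is bounded and measurable, and $\sigma$ is bounded, uniformly elliptic and merely continuous in space. The operator need not be a subdifferential and may blow up at any speed near an irregular boundary. For a bounded domain we show that the penalized equations approximate every weak solution at an algebraic rate, whose exponent does not depend on the modulus of continuity of $\sigma$. A penalization theorem follows for the associated semi-linear parabolic systems, which include nonlinear Neumann problems.
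\end{abstract}

\textbf{AMS Classification subjects:} 60H10, 60J60, 47H05, 60H30.\medskip

\textbf{Keywords or phrases:} Multivalued stochastic differential equation; Uniqueness in law; Maximal monotone operator; Yosida approximation; Generalized BSDE.

\section{Introduction}

Let $A$ be a maximal monotone operator on $\R^d$ whose domain $D$ has interior points. Given $x\in\bar D$, we study the multivalued stochastic differential equation
\begin{equation}\label{sde}
X_s+K_s=x+\int_t^s b(r,X_r)\,dr+\int_t^s\sigma(r,X_r)\,dW_r,\qquad dK_s\in A(X_s)\,ds,
\end{equation}
in which $K$ is continuous and of locally bounded variation. When $A$ is the normal cone of a convex set, $X$ is a reflected diffusion. In general $K$ also contains a singular drift, such as the repulsion between colliding particles in Dyson's model \cite{CL}. The penalized equation is
\begin{equation}\label{pen}
X^\lambda_s+K^\lambda_s=x+\int_t^s b(r,X^\lambda_r)\,dr+\int_t^s\sigma(r,X^\lambda_r)\,dW_r,\qquad K^\lambda_s=\int_t^sA_\lambda(X^\lambda_r)\,dr,
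\end{equation}
where $A_\lambda$ is the Yosida approximation of $A$.

For Lipschitz coefficients, \eqref{sde} was solved by Tanaka \cite{Ta} in the reflected case and by C\'epa \cite{Ce} in general; see also \cite{PR}, and \cite{RWZ} for a logarithmic relaxation. For continuous coefficients weak solutions exist \cite{Za,PR}. When $A=0$, Stroock and Varadhan \cite{SV} proved that continuity and ellipticity of $\sigma\sigma^*$ give uniqueness in law, and in \cite{SV71} they did the same for reflection in a smooth domain. Bahlali, Maticiuc and Z\u alinescu \cite{BMZ}, whose paper is our starting point, used the latter theorem to prove convergence of the penalization in a $C^2$ convex domain and to approximate a nonlinear Neumann problem. For rougher domains or coefficients, the convergence theorems of S\l omi\'nski \cite{Sl} and of Bahlali, Boufoussi and Mouchtabih \cite{BBM} take uniqueness in law as a hypothesis. To our knowledge, the published uniqueness theorems for a general $A$ all require a modulus of continuity of $\sigma$ close to the Lipschitz one.

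Our first main result is that the Stroock--Varadhan theorem holds for every $A$. The second is an algebraic weak rate for \eqref{pen}, and it implies the first. The third is the corresponding approximation theorem for semi-linear systems.

The classical proof perturbs a Calder\'on--Zygmund estimate up to the boundary. Estimates in $W^{2,p}$ for large $p$ already fail for the Neumann Laplacian in convex polygons, so we proceed differently. We evaluate the solution $u$ of the penalized Kolmogorov equation along an arbitrary solution of \eqref{sde}. The times at which $A$ is very large near $X$ are covered by about $1/r$ intervals of length $r^2$. Since $u$ is almost Lipschitz, each interval creates an error of about $r$, and it suffices to gain a small power of $r$. We show that on most of these intervals $A$ is close to a constant plus a one-dimensional monotone operator. There $u$ agrees, to an order higher than one, with an affine function on which the singular part of the drift does not act.

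Several ingredients adapt known ideas. Lemma \ref{holder} is the mirror coupling argument of Lindvall and Rogers \cite{LR}, in the form of Priola and Wang \cite{PW}. Lemma \ref{weight} rests on the regularizing effect of monotone flows \cite{Br}. Lemma \ref{codim} is a quantitative relative of the boundary property of Reiman and Williams \cite{RW}, and it passes from summability to geometric decay as in Datko's theorem \cite{Da}. Sorting points by approximate values of a monotone map is standard in the study of its singular sets (see \cite{AA}). The iteration over scales follows Caffarelli \cite{Ca}.

Convergence in law of processes always refers to the locally uniform topology. Section 2 contains the assumptions and the statements. The rate is proved in Section 3 and uniqueness in Section 4. Section 5 treats the backward equations.

\section{Formulation of the problem; the main results}

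We write $a=\sigma\sigma^*$ and assume:
\begin{itemize}
\item[(A$_1$)] \emph{$A$ is maximal monotone on $\R^d$ and its domain $D$ has nonempty interior.}
\item[(A$_2$)] \emph{$b:[0,\infty)\times\R^d\to\R^d$ and $\sigma:[0,\infty)\times\R^d\to\R^{d\times d'}$ are bounded and Borel, the functions $\sigma(t,\cdot)$, $t\ge0$, are equicontinuous on every ball, and $a_-I\le a\le a_+I$ with $a_->0$.}
\end{itemize}

We identify $A$ with its graph, and denote by $A^\circ y$ the element of least norm of $A(y)$. The following facts are in \cite{Br,AA}. The set $\bar D$ is convex and has the same interior as $D$. On this interior $A$ is locally bounded and almost everywhere single-valued. The resolvent $J_\lambda=(I+\lambda A)^{-1}$ converges to the projection on $\bar D$ as $\lambda\to0$. The map $A_\lambda=(I-J_\lambda)/\lambda$ satisfies $A_\lambda y\in A(J_\lambda y)$ and $|A_\lambda|\le|A^\circ|$ on $D$, and $F=\lambda A_\lambda$ satisfies
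\begin{equation}\label{firm}
|F(y)-F(y')|^2\le\ip{F(y)-F(y')}{y-y'}.
\end{equation}
Balls $B(x,r)$ are closed. After a translation, $B(0,r_0)\subset D$ and $|A|\le M_0$ on this ball, for some $r_0\in(0,1]$. Comparing $(y,\xi)$ with a point of the graph above $r_0\xi/|\xi|$ gives
\begin{equation}\label{cone}
r_0|\xi|\le\ip\xi y+M_0(1+|y|)\qquad\text{for }(y,\xi)\in A\text{ or }(y,\xi)\in A_\lambda .
\end{equation}

\begin{definition}
A weak solution of \eqref{sde} consists of a filtered probability space, a Brownian motion $W$ on it, and continuous adapted processes $X,K$ satisfying the identity in \eqref{sde}, such that $X$ stays in $\bar D$, $K$ has locally bounded variation, and $\ip{X_s-y}{dK_s-\xi\,ds}\ge0$ for all $(y,\xi)\in A$.
\end{definition}

We denote by $|K|_{[t,s]}$ the variation of $K$ on $[t,s]$.

\begin{remark}\label{transfer}
Let $(\tau_s,k_s)$ be the density of $(ds,dK_s)$ with respect to $ds+d|K|_s$. For almost every $s$ with respect to this measure, $\ip{X_s-y}{k_s-\tau_s\xi}\ge0$ for all $(y,\xi)\in A$. If $\tau_s>0$, maximality gives $k_s/\tau_s\in A(X_s)$. If $\tau_s=0$, then $k_s$ is a unit outer normal to $\bar D$ at $X_s$, so $J_\lambda(X_s+k_s)\to X_s$ and $\lambda A_\lambda(X_s+k_s)\to k_s$. Thus $(X_s,\tau_s,k_s)$ is always a limit of triples $(y,\frac1{1+|\xi|},\frac\xi{1+|\xi|})$ with $(y,\xi)\in A$. It follows that \eqref{cone}, and \eqref{local} and \eqref{flat} below, remain true with $(y,1,\xi)$ replaced by $(X_s,ds,dK_s)$. Moreover, $dK_s=\xi_sds$ with $\xi_s\in A(X_s)$ while $X_s\in\Int D$, and $\ip{X-\tilde X}{dK-d\tilde K}\ge0$ for any two such pairs.
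\end{remark}

Since $A_\lambda$ is Lipschitz, \eqref{pen} is well posed in law for every $x\in\R^d$ \cite[Chapters 7 and 10]{SV}. We denote its solution by $(X^{t,x,\lambda},K^{t,x,\lambda})$ and its transition operators by $Q^\lambda_{t,t'}$. The value $\lambda=0$ refers to \eqref{sde}, and then $x\in\bar D$.

\begin{theorem}\label{T1}
Assume {\rm(A$_1$)--(A$_2$)}. For every $t\ge0$ and $x\in\bar D$, equation \eqref{sde} has a weak solution, the law of $(X,K)$ is unique, and $X$ is a strong Markov process. If $\lambda_n\ge0$ and $(t_n,x_n,\lambda_n)\to(t,x,0)$, then
\[
(X^{t_n,x_n,\lambda_n},K^{t_n,x_n,\lambda_n})\longrightarrow(X^{t,x,0},K^{t,x,0})\quad\text{in law},
\]
all processes being constant before their initial times.
\end{theorem}

\begin{theorem}\label{T2}
Assume in addition that $D$ is bounded and that the functions $\sigma(t,\cdot)$ have a common modulus of continuity on $\R^d$. There is $\gamma>0$, depending only on $d$, $a_\pm$, $\|b\|_\infty$ and $A$, with the following property. For every $x_0\in D$ and $T>0$ there is $C$ such that every weak solution of \eqref{sde} started at $(0,x_0)$ satisfies
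\[
|\E\varphi(X_T)-\E\varphi(X_T^{0,x_0,\lambda})|\le C\lambda^\gamma,\qquad0<\lambda\le1,
\]
for all $1$-Lipschitz functions $\varphi$ with $|\varphi|\le1$.
\end{theorem}

Our exponent $\gamma$ is small and we make no claim that it is optimal. In Theorem \ref{T1}, continuity of $\sigma$ cannot be dropped even for $A=0$ \cite{Na}. The condition $\Int D\neq\emptyset$ is necessary for existence, since otherwise $X$ would stay in a hyperplane. As an example, the theorem gives uniqueness in law for ordered particle systems with drift $b_i+\sum_{j\ne i}\kappa_{ij}/(x_i-x_j)$, for all $\kappa_{ij}=\kappa_{ji}>0$ and all $b,\sigma$ as in (A$_2$), whether or not the particles collide.

For the last result we fix $T>0$ and assume:
\begin{itemize}
\item[(A$_3$)] \emph{$f:[0,T]\times\R^d\times\R^k\to\R^k$, $h:[0,T]\times\R^d\times\R^k\to\R^{k\times d}$ and $g:\R^d\to\R^k$ are bounded and continuous, and $f,h$ are uniformly Lipschitz in their last argument.}
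\end{itemize}
With $\mathcal L=\frac12\tr(a\nabla^2)+\ip b\nabla$, consider the system
\begin{equation}\label{pde}
\partial_tu^\lambda+\mathcal Lu^\lambda+f(t,x,u^\lambda)=\big(\nabla u^\lambda+h(t,x,u^\lambda)\big)A_\lambda(x),\qquad u^\lambda(T,\cdot)=g,
\end{equation}
and, for $\lambda=0$, the inclusion on $\bar D$ with $A$ in place of $A_\lambda$. If $A$ is a normal cone, this inclusion is the Neumann problem with boundary condition $\partial u/\partial n+h(t,x,u)n=0$. A \emph{mild solution} is a continuous function $u$ such that, with $(X,K)=(X^{t,x,\lambda},K^{t,x,\lambda})$,
\begin{equation}\label{mild}
u(t,x)=\E\Big[g(X_T)+\int_t^Tf(s,X_s,u(s,X_s))\,ds-\int_t^Th(s,X_s,u(s,X_s))\,dK_s\Big].
\end{equation}

\begin{theorem}\label{T3}
Assume {\rm(A$_1$)--(A$_3$)} and let $D$ be bounded. For each $\lambda\in[0,1]$, \eqref{pde} has a unique mild solution, and $u^\lambda\to u^0$ uniformly on $[0,T]\times\bar D$ as $\lambda\to0$.
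\end{theorem}

We shall use two classical results.

\emph{Krylov's inequality} (\cite{Kr86}; see also \cite[Theorem 5.1]{RS}). Let $Y$ be a continuous semimartingale with bounded variation part $V$, whose bracket has a density between $a_-I$ and $a_+I$. If $\tau\le T$ is a stopping time before which $|Y|\le n$, then $\E\int_0^\tau|\phi(t,Y_t)|dt\le C\|\phi\|_{L^{d+1}}$. Here $C$ depends only on $d,a_\pm,T,n$ and a bound for $\E|V|_{[0,\tau]}$.

\emph{Interior $L^p$ theory} (see \cite{Kr08,SV}). For bounded continuous $\varphi$, the function $u(t,\cdot)=Q^\lambda_{t,T}\varphi$ belongs to $W^{1,2}_{p,loc}([0,T)\times\R^d)$ for all $p<\infty$, and $\partial_tu+\mathcal Lu=\ip{A_\lambda}{\nabla u}$. If $l\le1$, $t+l^2\le T$ and $|A_\lambda|\le1/l$ on $B(x,l)$, then $|\nabla u(t,x)|\le C\|\varphi\|_\infty/l$. Here $C$ depends only on $d,a_\pm,\|b\|_\infty$ and the modulus of continuity of $a$.

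\section{Proof of Theorem \ref{T2}}

The proof uses six lemmas. We fix a weak solution $(X,K)$ started at $(0,x_0)$, realized on the canonical space. Changing the Brownian motion, we may assume that $\sigma=a^{1/2}$. Let $\omega$ be its modulus of continuity in space. A constant is called \emph{structural} if it depends only on $d,a_\pm,\|b\|_\infty,r_0,M_0$ and $\diam D$. No constant depends on $\lambda$ or on the choice of the solution. We write $E^l$ for the closed $l$-neighbourhood of a set $E$, and
\[
\mu(E)=\E\int_0^T\one_E(X_t)\,dt .
\]
By \eqref{cone} and It\^o's formula for $|X|^2$, we have $\E|K|_{[0,T]}\le C$.

The size of $A$ near $x$ at scale $s$ is measured by
\[
L_s(x)=1+\min\big\{|x-y|/s+s|\xi|:(y,\xi)\in A\big\}.
\]
This function is $1/s$-Lipschitz. We denote a minimizing pair by $(\hat x,\hat\xi)$. By \emph{rescaling at $(x,s)$} we mean replacing $(y,\xi)$ by $((y-x)/s,s\xi)$ and dividing time by $s^2$.

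\begin{lemma}\label{moments}
Let $x\in\bar D$, $s\le r_0$ and $L=L_s(x)$. There is $z$ with $|z-x|\le CsL$ such that
\begin{equation}\label{local}
s|\xi|\le\ip\xi{y-z}+CL(L+|y-x|/s)\qquad\text{for }(y,\xi)\in A\text{ or }(y,\xi)\in A_\lambda .
\end{equation}
If $(Y,K)$ solves \eqref{sde} or \eqref{pen} from $(t,y)$, and $L'=L+|y-x|/s$, then for $p\ge1$
\[
\E\sup_{[t,t+2s^2]}|Y-x|^p\le C_p(sL')^p,\qquad\E|K|^p_{[t,t+2s^2]}\le C_p(sL'^2)^p .
\]
Apart from their dependence on $p$, the constants are structural.
\end{lemma}

\begin{proof}
In both cases, monotonicity gives $0\le\ip\xi{y-\hat x}+|\hat\xi||y-\hat x|$. Add $1-s/r_0$ times this inequality to $s/r_0$ times \eqref{cone}. This gives \eqref{local} with $z=(1-s/r_0)\hat x$. After rescaling, It\^o's formula yields
\[
d|Y-z|^2+2\,d|K|\le C(L^2+|Y-z|^2)\,dt+2\ip{Y-z}{\sigma dW}.
\]
The Burkholder--Davis--Gundy and Gronwall inequalities give both moment bounds.
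\end{proof}

\begin{lemma}\label{holder}
Let $\beta\in(0,1)$ and $0\le t<t'\le T$. Then
\[
\|Q^\lambda_{t,t'}(y,\cdot)-Q^\lambda_{t,t'}(y',\cdot)\|_{TV}\le C\Big(\frac{|y-y'|}{\sqrt{t'-t}}\Big)^\beta,\qquad
|Q^\lambda_{t,t'}\varphi(y)-Q^\lambda_{t,t'}\varphi(y')|\le C|y-y'|^\beta,
\]
for $\varphi$ as in Theorem \ref{T2}. The constant depends only on $\beta,d,a_\pm,\|b\|_\infty,\omega,T$.
\end{lemma}

\begin{proof}
Suppose first that $a,b$ are Lipschitz in space. Write $a=\kappa^2I+\tilde\sigma^2$ with $\kappa^2=a_-/2$, so that $\tilde\sigma$ has modulus $C\omega$. Drive two solutions by $\kappa\,dW^1+\tilde\sigma\,dW^2$. Use the same $W^2$, mirror $dW^1$ in the hyperplane orthogonal to their difference, and merge them when they meet. Let $\delta$ be their distance. Since $A_\lambda$ is monotone, the drift of $\delta^\beta$ is at most
\[
\beta\delta^{\beta-2}\big(-2\kappa^2(1-\beta)+C\omega(\delta)^2+2\|b\|_\infty\delta\big)\le-\delta^{\beta-2}/C
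\]
while $0<\delta\le\delta_0$, for a suitable $\delta_0$. If $|y-y'|<l\le\delta_0$, the time $\tau$ needed to leave $(0,l)$ therefore satisfies $\E\tau\le C|y-y'|^\beta l^{2-\beta}$, and the exit occurs at $l$ with probability at most $(|y-y'|/l)^\beta$. Taking $l=\delta_0\wedge\sqrt{t'-t}$ gives the first bound. The second follows with $l=\delta_0$, because the stopped process $\delta^\beta$ is a supermartingale. Both bounds are trivial if $|y-y'|\ge l$.

In general, mollify $a$ and $b$ in space. The laws converge, by tightness, Krylov's inequality and uniqueness for \eqref{pen}, and both bounds pass to the limit.
\end{proof}

The next lemma says that $L_s(X_t)$ remains of order one even when the law of $X_t$ is heavily reweighted. Put $\bar s=(1+|A^\circ x_0|)^{-1}$ and $s_*=r_0\bar s^3$.

\begin{lemma}\label{weight}
Let $s\le s_*$, and let $w>0$ satisfy $|\log w(x)-\log w(y)|\le\Theta(|x-y|/s)^{1/8}$ for all $x,y$. Then for $t\ge0$ and $p\ge1$,
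\[
\E\big[w(X_t)L_s(X_t)^p\big]\le C\,\E w(X_t),
\]
where $C$ depends only on $p$, $\Theta$ and structural constants.
\end{lemma}

\begin{proof}
Let $S_t$ be the contraction semigroup on $\bar D$ generated by $-A$. For $x\in D$, the speed $|A^\circ S_tx|$ of $t\mapsto S_tx$ is nonincreasing \cite[Theorem 3.1]{Br}. Let $l\le1$. Comparison with the trajectory of $\hat x$ gives $|S_{l^2}x-x|\le2lL_l(x)$. Integrating \eqref{cone} along the trajectory of $x$, we get
\[
l^2|A^\circ S_{l^2}x|\le\int_0^{l^2}|A^\circ S_tx|\,dt\le C\big(|S_{l^2}x-x|+l^2\big)\le ClL_l(x).
\]
Hence, for a small structural $\kappa\le1/2$,
\begin{equation}\label{regul}
L_{\kappa l}(S_{l^2}x)\le1+C\kappa L_l(x)\le1+\kappa^{1/2}L_l(x).
\end{equation}
By continuity this holds for all $x\in\bar D$.

Set $X=x_0$ at negative times, where it solves the equation with $b=A^\circ x_0$ and $\sigma=0$. Let $l_i=\kappa^{-i}s$, and let $I$ be the last index with $l_I\le\bar s$. Define $t_0=t$, $t_i=t_{i-1}-l_i^2$, and
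\[
H_i=l_i^{-1}\sup_{t_i\le t'\le t}|X_{t'}-S_{t'-t_i}X_{t_i}|,\qquad1\le i\le I .
\]
Note that $t-t_i\le2l_i^2$. Apply It\^o's formula to $\exp(2\sqrt{1+|\Delta|^2/l_i^2})$, where $\Delta$ is the difference in this supremum. By monotonicity, this process multiplied by $e^{-C(t'-t_i)/l_i^2}$ is a supermartingale. So $\PP(H_i>v\mid\F_{t_i})\le Ce^{-2v}$ for $v>0$, with $C$ structural.

By \eqref{regul},
\[
L_{l_{i-1}}(X_{t_{i-1}})\le1+\kappa^{1/2}L_{l_i}(X_{t_i})+H_i/\kappa .
\]
Also $\kappa^{I/2}L_{l_I}\le C(s/\bar s)^{1/2}/\bar s\le C$ on $\bar D$. Therefore
\begin{equation}\label{chain}
L_s(X_t)\le C+C\sum_{i=1}^I\kappa^{i/2}H_i .
\end{equation}
The point $x_i=S_{t-t_i}X_{t_i}$ is $\F_{t_i}$-measurable, and $|X_t-x_i|/s\le\kappa^{-i}H_i$. The tail bound gives
\begin{align*}
\E[w(X_t)\mid\F_{t_i}]&\ge\tfrac12w(x_i)\exp(-C\kappa^{-i/8}),\\
\E[w(X_t)H_i^p\one_{H_i>\kappa^{-i/4}}\mid\F_{t_i}]&\le w(x_i)\,\E[e^{\Theta H_i^{5/8}}H_i^p\one_{H_i>\kappa^{-i/4}}\mid\F_{t_i}]\le Cw(x_i)\exp(-\kappa^{-i/4}).
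\end{align*}
Thus $\E[w(X_t)H_i^p]\le C\kappa^{-ip/4}\E w(X_t)$. Now apply Minkowski's inequality to \eqref{chain}, for the measure $w(X_t)\,d\PP$.
\end{proof}

We deduce that sets resembling a subspace of codimension two are seldom visited.

\begin{lemma}\label{codim}
There are structural $\eps,\gamma_0\in(0,1)$ with the following property. Let $\Sigma\subset\bar D$ and $l>0$, and suppose that some orthogonal projection $\pi$ of rank two satisfies
\[
|\pi(x-x')|\le\eps|x-x'|+l\qquad\text{for all }x,x'\in\Sigma .
\]
Then $\mu(\Sigma^l)\le Cl^{1+\gamma_0}$, with $C$ independent of $\Sigma$, $\pi$ and $l$.
\end{lemma}

\begin{proof}
We may assume that $\Sigma$ is closed and nonempty. Let $\eps=2^{-J}$, with $J$ to be chosen, and put
\[
\delta(x)=\dist(x,\Sigma),\qquad w_s=(1+\delta/s)^{-3},\qquad I(s)=s+s^{-1}\int w_s\,d\mu .
\]
Let $l/\eps\le s\le s_*$. By Lemmas \ref{moments} and \ref{weight},
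\[
\E\int_t^{t+s^2}w_s(X)\,d|K|\le Cs\,\E[w_s(X_t)L_s(X_t)^5]\le Cs\,\E w_s(X_t).
\]
Integrate over $t\in[0,T]$, and use the case $t=0$ for the interval $[0,s^2]$. This gives
\begin{equation}\label{Kocc}
\E\int_0^Tw_s(X)\,d|K|\le CI(s).
\end{equation}

Take a maximal $s$-separated set $\{z_i\}\subset\Sigma$, and a smooth $\chi\ge0$ equal to $1$ on $B(0,2)$ and supported in $B(0,3)$. Define
\[
\phi(x)=\sum_i\chi\Big(\frac{x-z_i}s\Big)\phi_i(x),\qquad\phi_i(x)=\sqrt{|\pi(x-z_i)|^2+\eps^2s^2}.
\]
The supports have bounded overlap, so $|\phi|\le Cs$ and $|\nabla\phi|\le Cw_s$. Each $\phi_i$ is convex, and $\Delta\phi_i\ge1/\phi_i$ because $\pi$ has rank two. If $\delta(x)\le s$, choose $z_i$ within distance $s$ of a point of $\Sigma$ nearest to $x$. Then $|x-z_i|\le2s$ and $\phi_i(x)\le\delta(x)+3\eps s$. Hence
\[
\tr(a\nabla^2\phi)\ge\frac{a_-\one_{\delta\le s}}{\delta+3\eps s}-\frac Csw_s .
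\]
It\^o's formula for $\phi(X)$ and \eqref{Kocc} give $\int\one_{\delta\le s}(\delta+\eps s)^{-1}d\mu\le CI(s)$. On the other hand,
\[
\sum_{j=1}^J\frac{2^j}sw_{2^{-j}s}\le\frac{C\one_{\delta\le s}}{\delta+\eps s}+\frac Csw_s .
\]
Consequently $\sum_{j=1}^JI(2^{-j}s)\le C_1I(s)$, where $C_1\ge1$ is structural and independent of $J$.

Fix $J\ge2C_1$. Then $I(2^{-j}s)\le I(s)/2$ for some $1\le j\le J$. If $l\le\eps s_*$, repeat this step from $s_*$ until a scale $s\in[l,l/\eps)$ is reached. At least $J^{-1}\log_2(s_*/s)$ steps are needed, so
\[
\mu(\Sigma^l)\le8sI(s)\le8s(s/s_*)^{1/J}(s_*+T/s_*).
\]
This proves the lemma with $\gamma_0=1/J$. The case $l>\eps s_*$ is trivial.
\end{proof}

Let $e$ be a unit vector, $P$ the orthogonal projection on $e^\perp$, and $v\in e^\perp$. We call an operator \emph{$\rho$-flat at $(x,s)$}, with parameters $(e,v)$, if all points $(y,\xi)$ of its graph satisfy
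\begin{equation}\label{flat}
s|P\xi-v|\le\rho\,(1+s|\xi|)(1+|y-x|/s).
\end{equation}
The same inequality then holds for all smaller $s$. Suppose that $A$ (or $A_\lambda$) is $\rho$-flat at $(x,s)$, where $x\in\bar D$ and $s\le\rho\wedge r_0$. By Lemma \ref{moments}, a solution $Y$ of \eqref{sde} (or \eqref{pen}) started at $(t,y)$ satisfies
\begin{equation}\label{linear}
|\E P(Y_{t'}-y)+(t'-t)v|\le C\rho s\,(L_s(x)+|y-x|/s)^3,\qquad t\le t'\le t+s^2 .
\end{equation}

\begin{lemma}\label{mostflat}
Let $\gamma_1=\gamma_0/(24d+26)$. For every small $R$ there is a set $\mathcal N_R$ with
\[
\mu\big((\mathcal N_R)^R\big)\le CR^{1+2\gamma_1}
\]
and with the following property. If $x\in\bar D\setminus\mathcal N_R$ and $L_R(x)\le R^{-\gamma_1}$, then $A$ and all $A_\lambda$ with $\lambda\le R^2$ are $R^{\gamma_1}$-flat at $(x,R)$, with the same parameters.
\end{lemma}

\begin{proof}
Put $\rho=R^{4\gamma_1}$, $l=R/\rho$ and $F=R^2A_{R^2}$. If $L_R(x)\le R^{-\gamma_1}$, then $|F(x)|\le RL_R(x)\le l$, so $|F|\le2l$ on $B(x,l)$. Let $\mathcal N_R$ be the set of such $x\in\bar D$ for which $F(B(x,l))$ is not contained in the $\rho R$-neighbourhood of an affine line.

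\emph{Step 1: the size of $\mathcal N_R$.} For $x\in\mathcal N_R$, choose $y_0,y_1,y_2\in B(x,l)$ so that $F(y_0),F(y_1)$ realize the diameter of $F(B(x,l))$ and $F(y_2)$ is at distance more than $\rho R$ from the line through them. The matrix with columns $F(y_i)-F(y_0)$, $i=1,2$, has both singular values at least $\rho R/\sqrt2$. Round $F(y_i)$ to a point $f_i$ of a fixed net of $B(0,2l)$ of mesh $\eps\rho R/100$. The singular values remain at least $\rho R/2$, and there are at most $C\rho^{-6d}$ triples $(f_0,f_1,f_2)$.

Suppose that $x$ and $x'$ have the same triple. Monotonicity of $F$ at the pairs $(y_i,y_0')$ and $(y_0,y_i')$ gives
\[
|\ip{f_i-f_0}{x-x'}|\le\tfrac1{50}\eps\rho R|x-x'|+8l^2,\qquad i=1,2 .
\]
So the projection $\pi$ on the span of $f_1-f_0$ and $f_2-f_0$ satisfies $|\pi(x-x')|\le\eps|x-x'|+24R\rho^{-3}$. Applying Lemma \ref{codim} to each class, we obtain
\[
\mu\big((\mathcal N_R)^R\big)\le C\rho^{-6d-6}R^{1+\gamma_0}=CR^{1+2\gamma_1}.
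\]

\emph{Step 2: flatness.} Let $x$ be as in the statement, put $L=L_R(x)$, and rescale at $(x,R)$. Now $F=A_1$, $|F(0)|\le L$, and there is $(e,v)$ with $|PF-v|\le\rho$ on $B(0,1/\rho)$. In particular $|v|\le2L$. We claim that
\begin{equation}\label{claim}
|P\xi-v|\le CL\rho(1+|\xi|)(1+|y|),\qquad(y,\xi)\in A .
\end{equation}
This is trivial if $|y|\ge1/(2\rho)$. If $|y|,|\xi|\le1/(2\rho)$, it follows from $\xi=F(y+\xi)$. Finally let $|y|\le1/(2\rho)\le|\xi|$, and take any $z\perp e$ with $|z|=1/\rho$. By \eqref{firm}, $|F(z)-F(0)|^2\le2\rho|z|=2$, so $|F(z)|\le3L$. Comparing $(y,\xi)$ with $(z-F(z),F(z))\in A$ gives
\[
\ip\xi z\le|\xi|(|y|+3L)+3L|z-y|\le|\xi|(|y|+12L).
\]
Thus $|P\xi|\le\rho|\xi|(|y|+12L)$. Since $|v|\le4L\rho|\xi|$, \eqref{claim} follows.

If $(y,\xi)\in A_\lambda$ with $\lambda\le1$ in the new units, then $(y-\lambda\xi,\xi)\in A$ and $\lambda|\xi|\le L+|y|$. So \eqref{claim} holds for $A_\lambda$ with $CL^2$ in place of $CL$. For small $R$ we have $CL^2\rho\le R^{\gamma_1}$.
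\end{proof}

The last lemma gains regularity at a flat point near which the drift is very large.

\begin{lemma}\label{improve}
There are $c\in(0,1/8]$ and $q\ge m\ge3$, depending only on $d$ and $a_\pm$, and a constant $C$, such that for each $\theta\in(0,1/2]$ the following holds for some $\delta=\delta(\theta)>0$.

Let $x\in\bar D$, $s+\omega(s)\le\delta$, $0\le t\le T-s^2$ and $L=L_s(x)$. Suppose that $A_\lambda$ is $\delta$-flat at $(x,s)$ with parameters $(e,v)$, and that $s|A_\lambda\bar y|\ge1/\delta$ for some $\bar y\in B(x,\theta s)$. Then for every Borel $\phi$ with $|\phi(y)|\le(1+|y-x|/s)^m$ there is an affine function $\ell$ with $\nabla\ell\perp e$, $|\nabla\ell|\le CL^q/s$, and
\[
|Q^\lambda_{t+\theta^2s^2,\,t+s^2}\phi(y)-\ell(y)|\le CL^q\theta^{1+c}\Big(1+\frac{|y-x|}{\theta s}\Big)^m,\qquad y\in\R^d .
\]
\end{lemma}

\begin{proof}
Put $c_0=a_-/a_+$ and $c=c_0/8$. Define $\beta,\kappa\in(0,1)$ by
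\[
\beta(1+c_0/2)=1+c_0/4,\qquad(1-\kappa)(1+c_0/4)=1+c .
\]
Let $m=2/\kappa$ and $\vartheta=\theta^{1-\kappa}$. We write $U\lesssim V$ for $U\le CL^qV$, where $C$ is independent of $\theta$ and $q$ may be increased finitely many times.

Rescale so that $t=0$, $x=0$, $s=1$. Denote the rescaled $A_\lambda$ by $\mathsf A$ and its transition operators by $Q$. Then $|b|\le C\delta$ and $|\sigma(t,y)-\sigma_0(t)|\le\delta(1+|y|)$, where $\sigma_0(t)=\sigma(t,0)$. By Lemma \ref{moments}, $|Q_{\theta^2,1}\phi(y)|\lesssim(1+|y|)^m$. If $L>1/\theta$ we can therefore take $\ell=0$. So assume $L\le1/\theta$. The choice of $\delta$ then makes its product with any fixed power of $L$ as small as we wish. Flatness at $(\hat x,\mathsf A\hat x)$ gives $|v|\le CL^2$.

\emph{Step 1: a one-dimensional model.} Write $y=(y',y_d)$ with $y'=Py$ and $y_d=\ip ye$. The function
\[
\alpha(r)=-\ip{\mathsf A(\bar y',r)}e
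\]
is Lipschitz and nonincreasing. By flatness,
\begin{equation}\label{Aalpha}
|\mathsf A(\bar y',r)|\le2|\alpha(r)|+CL^2\qquad\text{for }|r|\le\delta^{-1/2}.
\end{equation}
Replacing $e$ by $-e$ if necessary, we thus have $\alpha(\bar y_d)\ge1/\theta$.

At the points $(\bar y',z_d\pm\frac14)$, inequality \eqref{local} gives $|\mathsf A|\le\frac14|\mathsf A|+CL|P\mathsf A|+CL^2$, and flatness gives $|P\mathsf A|\le CL^2+C\delta L|\mathsf A|$. So $|\alpha(z_d\pm\frac14)|\le CL^3$. By monotonicity,
\begin{equation}\label{cone1}
\tfrac14|\alpha(r)|\le-\alpha(r)(r-z_d)+CL^3(1+|r-z_d|),\qquad r\in\R .
\end{equation}
For $|y|\le1$, let $Z=Z^y$ start from $y$ at time $\theta^2$ and solve, on $[\theta^2,\frac12]$,
\[
dZ'=-v\,dt+P\sigma_0\,dW,\qquad dZ_d=\alpha(Z_d)\,dt+\ip e{\sigma_0\,dW}.
\]
As in Lemma \ref{moments}, \eqref{cone1} implies that $\sup|Z|$ and $\int|\alpha(Z_d)|dt$ have $L^p$ norms at most $C_pL^6$.

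Let $Y$ solve the rescaled penalized equation from $(\theta^2,y)$, and drive $Z$ by the same Brownian motion. Flatness and Lemma \ref{moments} give $\E|Y'-Z'|^2\lesssim\delta^2$ at time $\frac12$. For the last coordinate, monotonicity of $\mathsf A$ at $Y$ and $\tilde Z=(\bar y',Z_d)$ gives
\begin{align*}
(Y_d-Z_d)\big(-\ip{\mathsf AY}e-\alpha(Z_d)\big)&\le\ip{Y'-\bar y'}{P\mathsf AY-P\mathsf A\tilde Z}\\
&\le C\delta(1+|Y|+|Z|)^2(1+|\mathsf AY|+|\mathsf A\tilde Z|).
\end{align*}
Apply It\^o's formula to $|Y_d-Z_d|^2$, stopped when $|Z_d|$ reaches $\delta^{-1/2}$, and use \eqref{Aalpha}. The stopped process has expectation $\lesssim\delta$. Stopping occurs with probability $\lesssim\delta^2$, so by the Cauchy--Schwarz inequality that event also contributes $\lesssim\delta$. Taking $\delta\le\theta^8$, we have
\begin{equation}\label{compare}
\E|Y_{1/2}-Z_{1/2}|^2\lesssim\theta^8 .
\end{equation}

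Let $\bar\phi=Q_{1/2,1}\phi$. Lemma \ref{moments}, Lemma \ref{holder} with an exponent larger than $\beta$, and H\"older's inequality give
\begin{equation}\label{barphi}
|\bar\phi(y)|\lesssim(1+|y|)^m,\qquad|\bar\phi(y)-\bar\phi(\tilde y)|\lesssim|y-\tilde y|^\beta(1+|y|+|\tilde y|)^m .
\end{equation}
Put $G(y)=\E\bar\phi(Z^y_{1/2})$. Since $\beta\ge1/2$, \eqref{compare} yields $|Q_{\theta^2,1}\phi-G|\lesssim\theta^2$ on $B(0,1)$.

\emph{Step 2: the tangential directions.} Adding the drift $\sigma_0(t)^{-1}y'/(\frac12-\theta^2)$ to $W$ translates $Z'_{1/2}$ by $y'$ and leaves $Z_d$ unchanged. So $G(y',0)=\E[\bar\phi(Z^0_{1/2})\mathcal E_{y'}]$, where $\mathcal E_{y'}$ is the corresponding Cameron--Martin density. Its first two derivatives in $y'$ are bounded in $L^2$ for $|y'|\le1$. Hence there is an affine function $\ell$ of $y'$, with coefficients $\lesssim1$, such that
\[
|G(y',0)-\ell(y')|\lesssim|y'|^2,\qquad|y'|\le1 .
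\]

\emph{Step 3: the normal direction.} Let $|y_d|\le\vartheta$. Let $U\le\bar U$ be the solutions of the equation for $Z_d$ started at $0$ and $y_d$, in the appropriate order. Their difference is nonincreasing in time. Put $k=2/a_-$, $\tilde\alpha=\max(\alpha,1)$, and
\[
\psi(r)=k\int_{-\infty}^r\exp\Big(-k\int_{r'}^r\tilde\alpha\Big)dr',\qquad\Psi(r)=\int_0^r\psi^{c_0}.
\]
Since $\tilde\alpha$ is nonincreasing, $0<\psi\le1/\tilde\alpha$ and $\psi'=k(1-\tilde\alpha\psi)\in[0,k]$. For each number $\bar a\in[a_-,a_+]$ we have, almost everywhere,
\[
\Big(\frac{\bar a}2\Psi''+\alpha\Psi'\Big)'\le c_0\psi^{c_0-1}\psi'\Big(\alpha-\frac{\bar a}{a_-}\tilde\alpha\Big)+\psi^{c_0}\Big(\alpha'-\frac{\bar a}{a_+}\tilde\alpha'\Big)\le0,
\]
because $\alpha\le\tilde\alpha$, $\tilde\alpha>0$ and $\alpha'\le\tilde\alpha'\le0$. The function being differentiated is locally Lipschitz, hence nonincreasing. Therefore $\Psi(\bar U)-\Psi(U)$ is a nonnegative supermartingale. Since $\psi(\bar y_d)\le\theta$, we have $\psi\le C\vartheta$ on $[-\vartheta,\vartheta]$. It follows that
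\begin{equation}\label{super}
\E\big[\psi(U_t)^{c_0}(\bar U_t-U_t)\big]\le C\vartheta^{1+c_0}.
\end{equation}

Let $\nu=\sqrt\vartheta$ and $r_\nu=\inf\{r:\alpha(r)\le1/\nu\}\in(-\infty,\infty]$. For $r\ge r_\nu+\nu$ we have $\psi(r)\ge(1-e^{-k})\nu$. The expected time spent by $U$ below $r_\nu$ is at most $\nu\,\E\int|\alpha(U)|dt\lesssim\nu$. By Tanaka's formula the expected local times of $U$ are $\lesssim1$, so the expected time spent in $[r_\nu,r_\nu+\nu]$ is also $\lesssim\nu$. Using \eqref{super} at all other times,
\[
\E(\bar U_{1/2}-U_{1/2})\le4\int_{\theta^2}^{1/2}\E(\bar U_t-U_t)\,dt\lesssim\vartheta\nu+\vartheta^{1+c_0}\nu^{-c_0}\lesssim\vartheta^{1+c_0/2}.
\]
By \eqref{barphi} and H\"older's inequality, $|G(y)-G(y',0)|\lesssim\vartheta^{1+c_0/4}=\theta^{1+c}$ for $|y|\le\vartheta$.

The three steps give $|Q_{\theta^2,1}\phi-\ell|\lesssim\theta^{1+c}$ on $B(0,\vartheta)$. For $|y|\ge\vartheta$ we have $1+|y|\le2\theta^\kappa(1+|y|/\theta)$, and so
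\[
|Q_{\theta^2,1}\phi(y)-\ell(y)|\lesssim(1+|y|)^m\lesssim\theta^2(1+|y|/\theta)^m.\qedhere
\]
\end{proof}

\subsection{End of the proof}

Let $\eta=c\gamma_1/(8(q+3))$. The number $\theta\in(0,1/2]$ will be fixed by two conditions in Steps 2 and 3, which do not involve $n$. For large $n$ put
\[
s_j=\theta^j,\qquad N=\lfloor(1+\gamma_1)n\rfloor,\qquad R=s_n,\qquad r=s_N .
\]
Then $R^2\le R^{1+\gamma_1}\le r\le\theta^{-1}R^{1+\gamma_1}$. Let $\lambda\le r^{40d}$ and $u(t,\cdot)=Q^\lambda_{t,T}\varphi$. We shall prove
\begin{equation}\label{goal}
|\E\varphi(X_T)-u(0,x_0)|\le CR^{c\gamma_1/4}.
\end{equation}
Taking the largest $n$ with $\lambda\le\theta^{80dn}$ then gives the theorem with $\gamma=c\gamma_1/(320d)$.

Define the closed set
\[
\Gamma=\Big\{x\in\bar D:\max_{B(x,r)}|A_\lambda|\ge r^{-4}\Big\}.
\]
Let $\tau_1$ be the first time at which $X\in\Gamma$, and $\tau_{i+1}$ the first such time not earlier than $\tau_i+r^2$. Put $T'=T-2R^2$. We keep only the indices with $\tau_i<T'$, and let $\zeta$ be the largest of $T'$ and the corresponding times $\tau_i+r^2$. This is a stopping time, and $\zeta\le T-R^2$. Lemmas \ref{moments} and \ref{weight} give $\E\sup_{[T',T]}|X-X_{T'}|\le CR$ and $|u(\zeta,x)-\varphi(x)|\le CRL_R(x)$. Hence
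\[
\E|\varphi(X_T)-u(\zeta,X_\zeta)|\le CR .
\]

It\^o's formula applies to $u(t,X_t)$ on $[0,\zeta]$. Indeed, mollifications of $u$ converge in $W^{1,2}_{p,loc}$, which controls the $dt$ terms by Krylov's inequality, and their gradients converge locally uniformly. Therefore
\begin{equation}\label{split}
\E u(\zeta,X_\zeta)-u(0,x_0)=\E\sum_i\Delta_i+\E\int_{\mathcal T}\ip{\nabla u(t,X_t)}{A_\lambda(X_t)\,dt-dK_t},
\end{equation}
where $\mathcal T=[0,T')\setminus\bigcup_i[\tau_i,\tau_i+r^2]$ and
\[
\Delta_i=\E[u(\tau_i+r^2,X_{\tau_i+r^2})\mid\F_{\tau_i}]-u(\tau_i,X_{\tau_i}).
\]

\emph{Step 1: the integral over $\mathcal T$.} For $t\in\mathcal T$ we have $X_t\notin\Gamma$. Let $x\in\bar D\setminus\Gamma$ and $y\in B(x,r/2)$. If $y\in\partial\bar D$, with unit outer normal $\mathbf n$, then $|A_\lambda(y+r\mathbf n/2)|\ge r/(2\lambda)$, which is impossible. If $\xi\in A(y)$ and $|\xi|>r^{-4}$, then $A_\lambda(y+\lambda\xi)=\xi$ and the $1/\lambda$-Lipschitz property give $|A_\lambda(y+\lambda r^{-4}\xi/|\xi|)|\ge r^{-4}$, which is also impossible. So $B(x,r/2)\subset\Int D$, and $|A|\le r^{-4}$ on this ball. The interior estimate gives $|\nabla u(t,x)|\le Cr^{-4}$ for $t\le T'$.

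Let $O$ be the set of $x\in\bar D\setminus\Gamma$ such that $|\xi-A_\lambda x|\ge r^5$ for some $\xi\in A(x)$. Round $\xi$ and $A_\lambda x$ to points $f_0,f_1$ of a net of $B(0,r^{-4})$ of mesh $r^5/10$. There are at most $Cr^{-18d}$ pairs, and $|f_0-f_1|\ge4r^5/5$. Recall that $A_\lambda x\in A(J_\lambda x)$ and $|J_\lambda x-x|\le\lambda r^{-4}$. If $x,x'$ have the same pair, monotonicity gives
\[
|\ip{f_0-f_1}{x-x'}|\le\tfrac15r^5|x-x'|+\lambda r^{-4}\big(|f_0-f_1|+\tfrac15r^5\big).
\]
Thus the closure of each class meets every line parallel to $f_0-f_1$ in a set of diameter at most $2\lambda r^{-4}$. So $O$ has Lebesgue measure at most $C\lambda r^{-18d-4}\le Cr^{9(d+1)}$, and Krylov's inequality gives $\mu(O)\le Cr^9$. By Remark \ref{transfer}, the last term of \eqref{split} is bounded in absolute value by $Cr^{-4}(r^5+r^{-4}\mu(O))\le Cr$.

\emph{Step 2: occupation estimates.} Put $\Pi=\prod_{j=n}^NL_{s_j}$ and divide $\Gamma$ into
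\[
\Gamma_1=\Gamma\cap\{\Pi>r^{-\eta}\},\qquad\Gamma_2=(\Gamma\setminus\Gamma_1)\cap\mathcal N_R,\qquad\Gamma_3=\Gamma\setminus(\Gamma_1\cup\Gamma_2).
\]
We claim that
\begin{equation}\label{occ}
\mu(\Gamma_1^r)\le Cr^3,\qquad\mu(\Gamma_2^r)\le CrR^{\gamma_1},\qquad\mu(\Gamma_3^r)\le Cr^{1-\eta}.
\end{equation}
The second bound follows from Lemma \ref{mostflat}.

For the first, let $p=4/\eta$. We have
\[
|\log L_s(x)-\log L_s(y)|\le\log(1+|x-y|/s)\le8(|x-y|/s)^{1/8}.
\]
So $\prod_{n\le i<j}L_{s_i}^p$ is a weight as in Lemma \ref{weight} at scale $s_j$, with $\Theta$ depending only on $p$. By induction $\E\,\Pi(X_t)^p\le C_2^N$, with $C_2$ independent of $\theta$. We require $C_2\theta\le1$, so that $C_2^N\le1/r$. On $\Gamma_1^r$ we have $\Pi\ge e^{-2}r^{-\eta}$, and Markov's inequality gives the first bound.

For the third, let $\mathcal C$ be the closed convex hull of $\{y\in D:|A^\circ y|\le r^{-2}\}$. Then $B(0,r_0)\subset\mathcal C\subset\bar D$. Let $x\in\Gamma_3$. Since $L_r(x)\le r^{-\eta}$, we have $\dist(x,\mathcal C)\le r^{1-\eta}$. Choose $\bar y\in B(x,r)$ with $|A_\lambda\bar y|\ge r^{-4}$, and let $\mathbf n=A_\lambda\bar y/|A_\lambda\bar y|$. Monotonicity of $A_\lambda$ gives $\ip{\mathbf n}{y-\bar y}\le Cr^2$ for all $y\in\mathcal C$, so $\bar y+r\mathbf n\notin\mathcal C$. Hence $\Gamma_3^r\subset(\partial\mathcal C)^l$ with $l=3r^{1-\eta}$.

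Let $\mathfrak g$ be the Minkowski functional of $\mathcal C$, mollified at scale $l$. It is smooth, convex and $1/r_0$-Lipschitz. On $(\partial\mathcal C)^l$ it satisfies $|\mathfrak g-1|\le2l/r_0$ and, by convexity, $|\nabla\mathfrak g|\ge1/C$. Choose a convex $\chi\in C^2(\R)$ with $0\le\chi'\le Cl$ and $\chi''\ge1$ on $[1-2l/r_0,1+2l/r_0]$. It\^o's formula for $\chi(\mathfrak g(X))$ gives $\mu((\partial\mathcal C)^l)\le Cl$. This proves \eqref{occ}.

\emph{Step 3: the errors $\Delta_i$.} Condition on $\F_{\tau_i}$ and write $(t,x)=(\tau_i,X_{\tau_i})$. Under the regular conditional law, $X$ solves \eqref{sde} from $(t,x)$, and
\[
\Delta_i=\E u(t+r^2,X_{t+r^2})-\E u(t+r^2,X^{t,x,\lambda}_{t+r^2}).
\]
We claim that
\begin{equation}\label{gap}
|\Delta_i|\le\begin{cases}2,&x\in\Gamma_1,\\ Cr^{1-2\eta},&x\in\Gamma_2,\\ Cr^{1-(q+1)\eta}R^{c\gamma_1/2},&x\in\Gamma_3.\end{cases}
\end{equation}
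The first case is trivial. The second follows from Lemma \ref{moments} and Lemma \ref{holder} with $\beta=1-\eta$.

Let $x\in\Gamma_3$ and $\rho=R^{\gamma_1}$. Since $L_R(x)\le r^{-\eta}\le R^{-\gamma_1}$, Lemma \ref{mostflat} shows that $A$ and $A_\lambda$ are $\rho$-flat at $(x,s)$ for all $s\le R$, with fixed parameters $(e,v)$. As $x\in\Gamma$, Lemma \ref{improve} applies at every scale $s_j$, $n\le j<N$, once $n$ is large.

We construct affine functions $\ell_j$ with $\nabla\ell_j\perp e$, and numbers $E_j$, such that
\[
|u(t+s_j^2,y)-\ell_j(y)|\le E_js_j(1+|y-x|/s_j)^m,\qquad y\in\R^d .
\]
By Lemma \ref{holder} we can start with $\ell_n$ constant and $E_n=CR^{-\eta}$. With $Q=Q^\lambda_{t+s_{j+1}^2,t+s_j^2}$ we have
\[
u(t+s_{j+1}^2,\cdot)=Q\big(u(t+s_j^2,\cdot)-\ell_j\big)+Q\ell_j .
\]
Apply Lemma \ref{improve} to the first term and \eqref{linear} to the second. This gives $\ell_{j+1}$ with
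\[
E_{j+1}\le CL_{s_j}(x)^q\big(\theta^cE_j+\theta^{-1}\rho|\nabla\ell_j|\big),\qquad|\nabla\ell_{j+1}|\le|\nabla\ell_j|+CL_{s_j}(x)^qE_j .
\]
Put $F_j=E_j+(s_j/R)^c|\nabla\ell_j|$. For large $n$ we have $\theta^{-1}\rho\le(r/R)^c$. Hence $F_{j+1}\le C_3\theta^cL_{s_j}(x)^qF_j$, with $C_3$ independent of $\theta$. Our second requirement is $C_3\theta^{c/2}\le1$.

Finally, write $u(t+r^2,\cdot)$ as $\ell_N$ plus a remainder. For both processes, use \eqref{linear} on $\ell_N$ and Lemma \ref{moments} on the remainder. The terms containing $v$ cancel, and
\[
|\Delta_i|\le CrL_r(x)^qF_N\le Cr\,\Pi(x)^q(r/R)^{c/2}R^{-\eta}.
\]
This proves \eqref{gap}.

\emph{Step 4: summation.} Let $\Omega_0$ be the event that $X$ oscillates by at most $r$ on every subinterval of $[0,T]$ of length $r^{2+\eta}$. Lemmas \ref{moments} and \ref{weight} at scale $r^{1+\eta/2}$, with $p$ large, and a union bound give $\PP(\Omega_0^c)\le Cr^3$. There are at most $Cr^{-2}$ indices, so $\Omega_0^c$ contributes at most $Cr$ to $\E\sum_i|\Delta_i|$.

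On $\Omega_0$, the number of indices with $X_{\tau_i}\in\Gamma_j$ is at most $r^{-2-\eta}\int_0^T\one_{\Gamma_j^r}(X_t)\,dt$. By \eqref{occ} and \eqref{gap},
\[
\E\sum_i|\Delta_i|\le C\big(r^{1-\eta}+r^{-3\eta}R^{\gamma_1}+r^{-(q+3)\eta}R^{c\gamma_1/2}\big)\le CR^{c\gamma_1/4},
\]
where we used $r\ge R^2$ and the choice of $\eta$. This proves \eqref{goal}.\qed

\section{Proof of Theorem \ref{T1}}

We now assume only (A$_1$)--(A$_2$). The following compactness statement is of a known type (compare \cite{Ce,Sl,BMZ}). We prove it in the form that we need.

\begin{lemma}\label{tight}
Let $(t_n,x_n,\lambda_n)\to(t,x,0)$ with $x\in\bar D$ and $\lambda_n\ge0$. Any corresponding solutions $(X^n,K^n)$ form a tight sequence, and every limit point is the law of a weak solution of \eqref{sde}.
\end{lemma}

\begin{proof}
We begin with a deterministic fact, with initial times shifted to $0$. Let $m_n\to m$ in $C([0,T];\R^d)$, with $m(0)\in\bar D$. Let $y_n+k_n=m_n$, $k_n(0)=0$ and $dk_n\in A_{\lambda_n}(y_n)\,ds$, where $A_0=A$. We claim that $(y_n,k_n)$ converges uniformly to a solution of the same problem for $A$ and $m$.

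Fix a smooth $\bar m$ with $\|m-\bar m\|_\infty\le r_0/4$. For any input within $r_0/4$ of $m$, inequality \eqref{cone} shows that $z=\bar m-k$ satisfies
\[
d|z|^2+r_0\,d|k|\le C(1+|z|)\,ds .
\]
So $|k|_{[0,T]}$ is bounded uniformly over these inputs and over $\lambda$.

Given a small $\eps>0$, choose a smooth $\tilde m$ with $\tilde m(0)=m(0)$ and $\|m-\tilde m\|_\infty\le\eps$. Let $(\tilde y_n,\tilde k_n)$ be the solution for $A_{\lambda_n}$ and the input $\tilde m_n=\tilde m-m(0)+m_n(0)$. Monotonicity gives
\[
d|k_n-\tilde k_n|^2\le2\ip{m_n-\tilde m_n}{dk_n-d\tilde k_n},
\]
so $\|k_n-\tilde k_n\|_\infty^2\le C\eps$ for large $n$. Solutions of monotone evolution equations with a fixed integrable forcing converge uniformly when the resolvents and the initial values converge \cite[Theorem 3.16]{Br}. So $\tilde y_n$ converges uniformly to a path in $\bar D$. Hence $(y_n,k_n)$ is a Cauchy sequence, and the Helly--Bray theorem identifies its limit.

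The processes $V^n=X^n+K^n$ are tight, since $b$ and $\sigma$ are bounded. By the Skorohod representation and the fact just proved, $(V^n,X^n,K^n)$ converges in law along subsequences to some $(V,X,K)$ with $X+K=V$ and $dK\in A(X)ds$. By \eqref{cone}, $\E|K^n|_{[0,T]}$ is bounded. So Krylov's inequality holds uniformly in $n$, and also for the limit. Approximating $b$ and $a$ in $L^{d+1}_{loc}$ by bounded continuous functions, we find that $V-x-\int_t^\cdot b(s,X_s)ds$ is a martingale with bracket $\int_t^\cdot a(s,X_s)ds$. On an extension of the probability space it has the form $\int\sigma\,dW$.
\end{proof}

Taking $\lambda_n>0$ gives existence. Once uniqueness is known, Lemma \ref{tight} gives the convergence statement, and the strong Markov property follows by conditioning as in \cite[Section 6.2]{SV}. It remains to prove uniqueness.

\emph{Step 1: the law of $X$ when $D$ is bounded.} Composing $\sigma(t,\cdot)$ with the projection on $\bar D$ does not change \eqref{sde}, so we may assume the hypotheses of Theorem \ref{T2}. That theorem applies from any initial time. Let $X,\tilde X$ be solutions from $(t,x)$, and let $T>t$. By Krylov's inequality, for almost every $t'\in(t,T)$ both $X_{t'}$ and $\tilde X_{t'}$ lie in $\Int D$ almost surely. Applying Theorem \ref{T2} to the conditional laws at time $t'$ gives
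\[
\E\varphi(X_T)=\lim_{\lambda\to0}\E\,Q^\lambda_{t',T}\varphi(X_{t'}),
\]
and likewise for $\tilde X$. By Lemma \ref{holder},
\[
|\E\varphi(X_T)-\E\varphi(\tilde X_T)|\le C\,\E|X_{t'}-x|^{1/2}+C\,\E|\tilde X_{t'}-x|^{1/2}.
\]
The right side tends to $0$ as $t'\downarrow t$. So one-dimensional distributions are unique from every initial point. Successive conditioning gives uniqueness of all finite-dimensional distributions.

\emph{Step 2: the law of $X$ in general.} For $n>|x|$, let $A^{(n)}$ be the sum of $A$ and the normal cone of $B(0,n)$. It is maximal monotone because $0\in\Int D$ \cite[Corollary 2.7]{Br}, and its domain is bounded. By Step 1 and Lemma \ref{tight}, the law of $X$ for $A^{(n)}$ is unique and continuous in the initial data. By Step 3 below, the same holds for $(X,K)$.

Until $|X|$ reaches $n$, a solution for $A$ is also a solution for $A^{(n)}$. After that time we can continue it using the laws just obtained. This determines the law of the stopped process, and we let $n\to\infty$.

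\emph{Step 3: the law of the pair.} By Krylov's inequality, $X$ spends zero time on $\partial\bar D$ and on the set where $A$ is multivalued. In particular $\int\one_{\partial\bar D}(X)(b\,ds+\sigma dW)=0$. With Remark \ref{transfer}, this gives
\[
K_s=\int_t^s\one_{\Int D}(X_r)A^\circ(X_r)\,dr-\int_t^s\one_{\partial\bar D}(X_r)\,dX_r .
\]
The last integral is a limit in probability of integrals $\int\chi_j(X)\,dX$, with $\chi_j$ bounded, continuous and decreasing to $\one_{\partial\bar D}$. These are in turn limits of Riemann sums. So the law of $X$ determines the law of $(X,K)$.\qed

\section{BSDEs and the nonlinear boundary problem}

Let $\mathcal S$ be the set of $(\lambda,t,x)\in[0,1]\times[0,T]\times\R^d$ with $\lambda>0$ or $x\in\bar D$. For $u\in C(\mathcal S;\R^k)$, let $\Phi u$ denote the right side of \eqref{mild}. By the Markov property, $Y_s=\Phi u(\lambda,s,X_s)$ satisfies
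\begin{equation}\label{bsde}
Y_s=g(X_T)+\int_s^Tf(r,X_r,u_r)\,dr-\int_s^Th(r,X_r,u_r)\,dK_r-(M_T-M_s),
\end{equation}
where $u_r=u(\lambda,r,X_r)$ and $M$ is a martingale. A fixed point of $\Phi$ thus gives a solution of a generalized BSDE of the kind introduced by Pardoux and Zhang \cite{PZ}, and penalized in \cite{BC,BMZ}. Those papers treat viscosity solutions in smooth domains and allow more general nonlinearities than (A$_3$).

\subsection{Proof of Theorem \ref{T3}}

On the graphs of $A$ and $A_\lambda$ we have
\[
\ip\xi y/\sqrt{1+|y|^2}\ge|\xi|/C-C .
\]
For $|y|\le2\diam D$ this follows from \eqref{cone}. For larger $y$ it follows from $\xi=(y-J_\lambda y)/\lambda$ and $|J_\lambda y|\le|y|/2$. It\^o's formula for $\sqrt{1+|X|^2}$ then shows that $\sup_{[t,T]}|X|$ and $|K|_{[t,T]}$ have all exponential moments, uniformly on bounded subsets of $\mathcal S$. It also gives $|\Phi u|\le C(1+|x|)$.

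The law of $(X,K)$ is continuous on $\mathcal S$. At $\lambda=0$ this is Theorem \ref{T1}. At $\lambda>0$ it follows from tightness, Krylov's inequality and uniqueness for \eqref{pen}. By the Skorohod representation, the Helly--Bray theorem (in the stochastic form of \cite[Proposition 3.4]{Za}) and uniform integrability, $\Phi$ maps $C(\mathcal S;\R^k)$ into itself.

Let $C_0$ be a Lipschitz constant of $f$ and $h$. Fix $(\lambda,t,x)\in\mathcal S$, put $\Lambda_s=s-t+|K|_{[t,s]}$, and define
\[
\|u\|^2=\E\int_t^Te^{(C_0^2+2)\Lambda_s}|u(\lambda,s,X_s)|^2\,d\Lambda_s .
\]
This is finite if $u$ has linear growth. For two such continuous functions $u,\tilde u$, subtract the equations \eqref{bsde} and apply It\^o's formula to $e^{(C_0^2+2)\Lambda}|Y-\tilde Y|^2$. We obtain
\[
|(\Phi u-\Phi\tilde u)(\lambda,t,x)|^2+2\|\Phi u-\Phi\tilde u\|^2\le\|u-\tilde u\|^2 .
\]
This estimate involves only one value of $\lambda$, and it gives uniqueness for each $\lambda$. It also shows that the iterates $\Phi^n0$ converge geometrically, uniformly on bounded subsets of $\mathcal S$. Their limit is continuous on $\mathcal S$, and it is a fixed point by dominated convergence. Its uniform continuity on the compact set $[0,1]\times[0,T]\times\bar D$ gives $u^\lambda\to u^0$.\qed

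\end{document}
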